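\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}

\newcommand{\KK}{\mathbf k}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Noetherian PI algebras and Hilbert series]{Noetherian PI algebras and the rationality problem for Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lorenz asked in 1988 whether every affine Noetherian PI algebra has a generating subspace whose associated graded algebra is Noetherian. The Hilbert series of such a subspace is rational. Stafford and Zhang answered the question in the negative, which leaves the weaker question whether some generating subspace has a rational Hilbert series. We show that this also fails, over every field of positive characteristic. Namely, we construct an affine Noetherian PI algebra of Gelfand--Kirillov dimension two such that, for every generating subspace $V$, the sequence $\dim V^n/n^2$ has no limit. Its Hilbert series is transcendental for every filtration with finitely generated associated graded algebra. In particular, no choice of generators makes it an automaton algebra with respect to a degree-compatible order.

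The oscillation comes from the identity $(x+1)^q=x^q+1$, where $q$ is a power of the characteristic. To make it independent of the generators, we find a finite set of endomorphisms of the polynomial ring in two variables which brings every generating subspace uniformly close to a standard one.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$. By an algebra we mean an associative unital $\KK$-algebra, and an algebra is called affine if it is finitely generated. A \emph{generating subspace} of an algebra $R$ is a finite-dimensional subspace $V$ which contains $1$ and generates $R$. Its powers $F_n=V^n$ form a \emph{standard filtration} of $R$.

More generally, choose generators $s_1,\dots,s_l$ of $R$, give them integer weights $w_1,\dots,w_l\ge 0$, and let $F_n$ be the span of all their products of weight at most $n$, including the empty one. If all $F_n$ are finite-dimensional, we call $F$ a \emph{filtration of finite type}. These are exactly the finite-dimensional filtrations for which the associated graded algebra $\gr_F R$ is affine. The Hilbert series of $F$ is
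$$
H_F(z)=\sum_{n\ge 0}\dim (F_n/F_{n-1})\,z^n=(1-z)\sum_{n\ge 0}(\dim F_n)\, z^n ,
$$
where $F_{-1}=0$. For a standard filtration we write $H_V(z)$.

If $R$ is commutative, then $H_F(z)$ is always rational by the Hilbert--Serre theorem. For algebras with a polynomial identity (PI algebras) the situation is mixed. Relatively free affine algebras have rational Hilbert series~\cite{belov}, and virtually abelian groups have rational growth series for all finite sets of group generators~\cite{benson}. On the other hand, there are representable algebras with transcendental Hilbert series (see~\cite{bbl} and the introduction of~\cite{ak}), and Bell~\cite{bell} showed that irrational series occur for prime PI algebras too.

For Noetherian PI algebras the problem was studied by Lorenz~\cite{lor1,lor2}. The Hilbert series of a locally finite graded Noetherian PI algebra is rational, so $H_V(z)$ is rational whenever the graded algebra associated with $V$ is Noetherian. Lorenz asked whether every affine Noetherian PI algebra has such a subspace $V$, see~\cite[p.~436]{lor1} and~\cite[Question~III.4.2]{lor2}. Stafford and Zhang~\cite{sz} found affine Noetherian PI algebras which have no finite-dimensional filtration with Noetherian associated graded algebra. For later work on such filtrations, see~\cite{green}. However, a graded algebra which is not Noetherian may well have a rational Hilbert series. So these examples do not decide the numerical form of Lorenz's question, to which we have found no answer in the literature.

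\begin{quest}[Rationality problem for Noetherian PI algebras]
\label{q:main}
Does every affine Noetherian PI algebra have a generating subspace $V$ such that $H_V(z)$ is rational?
\end{quest}

We answer this question in the negative over every field of positive characteristic, finite fields included. The obstruction appears already in the leading term of the growth function.

\begin{theorem}
\label{th:main}
Suppose that $\KK$ has characteristic $p>0$. Then there is an affine, left and right Noetherian PI algebra $R$ over $\KK$ such that
\begin{equation}
\label{eq:main}
0<\liminf_{n\to\infty}\frac{\dim F_n}{n^2}<\limsup_{n\to\infty}\frac{\dim F_n}{n^2}<\infty
\end{equation}
for every filtration $F$ of finite type on $R$. For each such $F$, the unit circle is a natural boundary of $H_F(z)$. In particular, $H_V(z)$ is transcendental for every generating subspace $V$ of $R$.
\end{theorem}

Thus $R$ has Gelfand--Kirillov dimension two, but it has no multiplicity, whichever generators are used. The algebra is explicit. It consists of triangular matrices over $\KK[x,y]$, and it is a finite module on both sides over a subalgebra isomorphic to $\KK[x,y]$.

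An algebra with a given set of generators and an admissible order on monomials is said to be automaton if its normal words form a regular language~\cite{ufn}. This is so, for instance, if the ideal of relations has a finite Gr\"obner basis.

\begin{cor}
\label{cor:aut}
Let $R$ be the algebra of Theorem~\ref{th:main}. Take any finite set of generators of $R$, any positive integer weights on them, and any admissible order which compares monomials first by weight. Then $R$ is not automaton with respect to these data. In particular, its ideal of relations has no finite Gr\"obner basis for this order.
\end{cor}

The proof of Theorem~\ref{th:main} needs the Frobenius map, and we do not settle Question~\ref{q:main} for fields of characteristic zero. For these fields we prove only the first part of the next, much easier, statement. It concerns a single generating subspace of a full matrix algebra.

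\begin{theorem}
\label{th:matrix}
(a) If $\KK$ has characteristic zero, then $M_6(\KK[x,y])$ has a generating subspace with transcendental Hilbert series.

(b) If $\KK$ has characteristic $p>0$ and is not algebraic over $\F_p$, then so does $M_5(\KK[x])$.
\end{theorem}

\medskip

Let us describe the method. In characteristic $p$ one has $(x+1)^q=x^q+1$ for all powers $q$ of $p$. Lech~\cite{lech} used this identity to give a linear recurrence whose set of zeros is not eventually periodic. Piontkovski~\cite{pio} encoded that recurrence in a finitely presented graded algebra of linear growth. There a sum of two moving subspaces loses one dimension at the times $q$, so the Hilbert series is irrational. We use a form of this encoding for Theorem~\ref{th:matrix}.

A bounded loss of dimension cannot be expected to survive a change of generators. For Theorem~\ref{th:main} we therefore use three subspaces $Z_1,Z_2,Z_3$ of $\KK[x,y]$ for which the same identity makes $Z_1^n+Z_2^n+Z_3^n$ lose a \emph{positive proportion} of its dimension for some $n$, and almost nothing for others. The ranks involved are the syzygy gaps known from Hilbert--Kunz theory~\cite{han,monsky}. We then place this sum in the corner of a triangular matrix algebra whose diagonal entries are twisted by finite endomorphisms. Twisted triangular algebras of this kind were also used by Stafford and Zhang~\cite{sz}.

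The main difficulty is that a generating subspace of the algebra induces an arbitrary generating subspace $U$ of $\KK[x,y]$. If $d$ is the maximal degree in $U$, then $U^n$ may fill an arbitrarily small part of the space of polynomials of degree at most $dn$. We show that one fixed finite set $T$ of endomorphisms corrects all such $U$ at once: the powers of $\sum_{\tau\in T}\tau(U)$, multiplied by the polynomials of a bounded degree, fill all but a prescribed small part of the space allowed by their degree (Proposition~\ref{pr:uniform}). The absence of a limit is stable under such small errors.

\medskip

Section~\ref{sec:three} computes the growth of $Z_1^n+Z_2^n+Z_3^n$. Section~\ref{sec:endo} constructs the endomorphisms and shows that they turn any generating subspace into a good approximation of the triple $Z_1,Z_2,Z_3$. In Section~\ref{sec:algebra} we attach an algebra to a family of endomorphisms indexed by a poset and determine its filtrations up to a bounded shift. The results stated above are proved in Section~\ref{sec:examples}.

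\section{Three filtrations and the Frobenius identity}
\label{sec:three}

From now on $B=\KK[x,y]$. We denote by $P_n\subset B$ the space of polynomials of degree at most $n$, by $B_n$ the space of forms of degree $n$, and by $Q_n$ the space $P_n\cap\KK[x]$. A product of subspaces means the span of the products of their elements.

We will often use the following remark. If $h$ is a nonnegative nondecreasing function on the positive integers, then for all integers $D\ge 1$ and $c$ we have
\begin{equation}
\label{eq:mono}
\liminf_{n\to\infty}\frac{h(Dn+c)}{(Dn)^2}=\liminf_{n\to\infty}\frac{h(n)}{n^2},
\qquad
\limsup_{n\to\infty}\frac{h(Dn+c)}{(Dn)^2}=\limsup_{n\to\infty}\frac{h(n)}{n^2}.
\end{equation}
Indeed, each large integer lies between two consecutive terms of the progression $Dn+c$, and the ratio of consecutive terms tends to $1$.

Put $\ell_1=1$, $\ell_2=x$, $\ell_3=x+1$, and
$$
Z_i=Q_3+yQ_2+\KK\, y^2\ell_i\qquad (i=1,2,3).
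$$
Each $Z_i$ contains $P_1$.

\begin{lemma}
\label{lem:Z}
For $n\ge 1$ we have
$$
Z_i^n=\bigoplus_{j=0}^n y^jQ_{3n-j}\ \oplus\ \bigoplus_{a=1}^n y^{n+a}\ell_i^aQ_{2n-2a}.
$$
In particular, $\dim Z_i^n=\frac72n^2+O(n)$.
\end{lemma}

\begin{proof}
The space $Z_i^n$ is the sum of the spaces $y^{2a+b}\ell_i^aQ_{2b+3c}$ over all $a,b,c\ge0$ with $a+b+c=n$. If $a,c\ge 1$, then this space is contained in the one given by the triple $(a-1,b+2,c-1)$, because $\ell_i\in Q_1$. So it suffices to keep the triples with $a=0$ or $c=0$. They give the stated summands.
\end{proof}

\begin{prop}[An oscillating sum]
\label{pr:osc}
Suppose that $\KK$ has characteristic $p>0$, and let $g(n)=\dim(Z_1^n+Z_2^n+Z_3^n)$. Then
$$
\limsup_{n\to\infty}\frac{g(n)}{n^2}=\frac{39}{10},
\qquad
\liminf_{n\to\infty}\frac{g(n)}{n^2}\le\frac{39}{10}-\frac1{50}.
$$
\end{prop}

The dimensions of the spaces $Y(a,t)$ in the proof are determined completely by a theorem of Han~\cite{han}, see also~\cite{monsky}. We need only two estimates, and we prove them directly.

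\begin{proof}
For $t\ge a\ge 1$ put
$$
Y(a,t)=\ell_1^aQ_{t-a}+\ell_2^aQ_{t-a}+\ell_3^aQ_{t-a}\subset Q_t
$$
and
$$
\varepsilon(a,t)=\min\{t+1,\,3(t-a+1)\}-\dim Y(a,t)\ \ge 0 .
$$
Each summand $\ell_i^aQ_{t-a}$ increases with $t$ and decreases with $a$. By Lemma~\ref{lem:Z},
$$
g(n)=\sum_{j=0}^n(3n-j+1)+\sum_{a=1}^n\dim Y(a,2n-a).
$$
The first sum is $\frac52n^2+O(n)$. Since $\int_0^1\min\{2-s,\,6-6s\}\,ds=\frac75$, we get
\begin{equation}
\label{eq:g}
g(n)=\frac{39}{10}n^2-\Delta(n)+O(n),\qquad\text{where }\ \Delta(n)=\sum_{a=1}^n\varepsilon(a,2n-a)\ge 0 .
\end{equation}
Let $q$ be a large power of $p$. We estimate $\Delta(n)$ for two values of $n$ depending on $q$.

\smallskip
\emph{A value with small $\Delta(n)$.} Let $b=\lceil 2q/3\rceil$, so that $b\le q-1$. We claim that the sum defining $Y(b,q-1)$ is direct. Suppose that
$$
A_1+A_2x^b+A_3(x+1)^b=0\qquad\text{with }A_1,A_2,A_3\in Q_{q-1-b}.
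$$
Substituting $A_1=A_1\bigl((x+1)^q-x^q\bigr)$, we obtain
$$
\bigl(A_2-A_1x^{q-b}\bigr)x^b+\bigl(A_3+A_1(x+1)^{q-b}\bigr)(x+1)^b=0 .
$$
So $(x+1)^b$ divides $A_2-A_1x^{q-b}$. This polynomial has degree at most $2(q-b)-1<b$, hence it is zero. As $\deg A_2<q-b$, it follows that $A_1=A_2=0$, and then $A_3=0$. This proves the claim. By the monotonicity of the summands, we deduce that
\begin{equation}
\label{eq:eps0}
\varepsilon(a,t)=0\qquad\text{for } b\le a\le t\le q-1 .
\end{equation}

The claim also gives $\dim Y(b,q-1)=3(q-b)\ge q-2$, so this space has codimension at most $2$ in $Q_{q-1}$. For $t\ge b$, the space $Y(b,t+1)=Y(b,t)+xY(b,t)$ is strictly larger than $Y(b,t)$. Hence the codimension of $Y(b,t)$ in $Q_t$ is at most $2$ for all $t\ge q-1$. Since $Y(a,t)\supset Y(b,t)$ for $a\le b$, we have
\begin{equation}
\label{eq:eps2}
\varepsilon(a,t)\le 2\qquad\text{for } a\le b,\ t\ge q-1 .
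\end{equation}

Now take $n=\lfloor (q+b)/2\rfloor$. If $a\le b$, then $2n-a\ge q-1$. If $a>b$, then $2n-a\le q-1$. So \eqref{eq:eps0} and~\eqref{eq:eps2} give $\Delta(n)\le 2n$. Together with~\eqref{eq:g}, this proves the first assertion.

\smallskip
\emph{A value with large $\Delta(n)$.} Take $n=\lceil 5q/4\rceil$. Let $a=q+s$ with $0\le s\le q/8$, and let $t=2n-a=\frac32q-s+O(1)$. Here and below the implied constants are absolute. Since $\ell_3^q=\ell_1^q+\ell_2^q$, we have
$$
Y(a,t)\subset Y(q,t)=Q_{t-q}+x^qQ_{t-q},
$$
so $\dim Y(a,t)\le q-2s+O(1)$. On the other hand,
$$
\min\{t+1,\,3(t-a+1)\}=\tfrac32q-6s+O(1).
$$
Thus $\varepsilon(a,t)\ge \frac12q-4s-O(1)$. Summing over $s$, we find
$$
\Delta(n)\ge\frac{q^2}{32}-O(q)=\frac{n^2}{50}-O(n).
$$
The second assertion now follows from~\eqref{eq:g}.
\end{proof}

\section{Generating subspaces and finite endomorphisms}
\label{sec:endo}

In this section and the next one the field $\KK$ is arbitrary. We call a $\KK$-algebra endomorphism $\tau$ of $B$ \emph{finite} if $B$ is a finitely generated module over $\tau(B)$. A finite endomorphism is injective, because $\tau(B)$ has transcendence degree two. A composition of finite endomorphisms is finite.

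Fix an integer $N>5$. Define finite endomorphisms $\delta_0,\dots,\delta_{N-1}$ and automorphisms $\lambda_1,\lambda_2,\lambda_3$ of $B$ by
\begin{gather*}
\delta_j(f)=f\bigl(x^{N^2},y^{N^2-j}\bigr),\\
\lambda_1(f)=f,\qquad \lambda_2(f)=f(x+y,y),\qquad \lambda_3(f)=f(x,x+y).
\end{gather*}
Let $T$ be the set of all compositions $\lambda_i\circ\delta_j$.

\begin{prop}[Uniform correction of generating subspaces]
\label{pr:uniform}
Let $U$ be a generating subspace of $B$, and let $d$ be the maximal degree of its elements. Put $D=N^2d$ and $W=\sum_{\tau\in T}\tau(U)$. Then $1\in W\subset P_D$, and
$$
\dim P_{2D}W^n\ge\Bigl(1-\frac5N\Bigr)\frac{D^2n^2}{2}\qquad\text{for all } n\ge 0 .
$$
\end{prop}

\begin{proof}
The inclusions are clear. The dimension in question does not change under extension of the ground field, so we may assume that $\KK$ is infinite. Choose $f\in U$ of degree $d$, and let $S\subset\Z^2$ be the set of exponents of its monomials.

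\smallskip
\emph{Step 1: the leading form of some $\delta_j(f)$ is almost a monomial.}
Let $d_j$ be the maximum of $N^2a+(N^2-j)b$ over $(a,b)\in S$, and let $S_j\subset S$ be the set where it is attained. Since $\delta_j$ sends distinct monomials to distinct monomials, $d_j$ is the degree of $\delta_j(f)$. We have
$$
\Bigl(1-\frac1N\Bigr)D\le d_j\le D .
$$
Let $I_j\subset[0,d]$ be the smallest real interval containing the first coordinates of all points of $S_j$.

The set $S_j$ is where the function $\kappa_ja+b$ is maximal on $S$, with $\kappa_j=N^2/(N^2-j)$. Let $j<j'$, $(a,b)\in S_j$ and $(a',b')\in S_{j'}$. Adding the inequalities
$$
\kappa_ja+b\ge\kappa_ja'+b',\qquad \kappa_{j'}a'+b'\ge\kappa_{j'}a+b
$$
gives $(\kappa_{j'}-\kappa_j)(a'-a)\ge0$, that is, $a'\ge a$. So the $N$ intervals $I_j$ have disjoint interiors, and one of them has length at most $d/N$. Fix this index $j$. The exponents of $x$ in the leading form of $\delta_j(f)$ differ by at most $N^2d/N$. Hence this form equals
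$$
\Phi=x^\alpha y^\beta H
$$
for some $\alpha,\beta\ge0$ and some form $H$ with $\deg H\le D/N$.

\smallskip
\emph{Step 2: two elements of $W$ have almost coprime leading forms.}
The elements $f_i=\lambda_i\delta_j(f)\in W$, $i=1,2,3$, have degree $d_j$ and leading forms $\lambda_i(\Phi)$. Let $G$ be the greatest common divisor of these three forms. No irreducible polynomial divides all of $xy$, $(x+y)y$ and $x(x+y)$. So for each irreducible polynomial there is an index $i$ such that its multiplicities in $\lambda_i(\Phi)$ and in $\lambda_i(H)$ are equal. It follows that $G$ divides $\lambda_1(H)\lambda_2(H)\lambda_3(H)$, and $\deg G\le 3D/N$.

Write $\lambda_i(\Phi)=GA_i$. The forms $A_1,A_2,A_3$ have no common factor, and their degree is
$$
e=d_j-\deg G\ge\Bigl(1-\frac4N\Bigr)D>0 .
$$
Each irreducible factor of $A_1$ divides $A_2+\mu A_3$ for at most one $\mu\in\KK$. So we can choose $\mu$ such that $A=A_1$ and $A'=A_2+\mu A_3$ are coprime. Then the elements $u=f_1$ and $v=f_2+\mu f_3$ of $W$ have degree $d_j$ and leading forms $GA$ and $GA'$.

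\smallskip
\emph{Step 3: counting leading forms.}
For $s\ge e$ we have $AB_s\cap A'B_s=AA'B_{s-e}$. So $AB_s+A'B_s$ has dimension $s+e+1$ and equals $B_{s+e}$. By induction,
$$
B_s(\KK A+\KK A')^m=B_{s+me}\qquad (s\ge e,\ m\ge0).
$$
Put $X=P_{2D}W^n$, and let $X_t\subset B_t$ be the image of $X\cap P_t$ under the projection onto the component of degree $t$. Then $\dim X=\sum_t\dim X_t$.

Let $0\le m\le n$ and $e\le s<e+d_j$, so that $s<2D$. The space $B_s(\KK u+\KK v)^m$ lies in $X\cap P_{md_j+s}$, and its image in $B_{md_j+s}$ is $G^mB_{s+me}$. Hence $\dim X_{md_j+s}\ge me$. The numbers $md_j+s$ are distinct for distinct pairs $(m,s)$ in this range. Therefore
$$
\dim X\ge\sum_{m=0}^n d_j\,me\ge \frac{d_je\,n^2}{2}
\ge\Bigl(1-\frac1N\Bigr)\Bigl(1-\frac4N\Bigr)\frac{D^2n^2}2
\ge\Bigl(1-\frac5N\Bigr)\frac{D^2n^2}2 . \qedhere
$$
\end{proof}

Next we pass from the filtration by degree to the filtrations of Section~\ref{sec:three}. Define endomorphisms $\theta_1,\theta_2,\theta_3$ of $B$ by
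\begin{align*}
\theta_1(x)&=x^3+y^2, & \theta_1(y)&=x^2y,\\
\theta_i(x)&=x^3+y, & \theta_i(y)&=y^2\ell_i\qquad (i=2,3).
\end{align*}
Note that $\theta_i(P_1)\subset Z_i$ for each $i$.

\begin{lemma}
\label{lem:theta}
Each $\theta_i$ is finite, and the elements $1,x,\dots,x^6$ are linearly independent over $\theta_i(B)$.
\end{lemma}

\begin{proof}
Put $u=\theta_i(x)$ and $v=\theta_i(y)$. If $i=1$, then $y^2=u-x^3$, and $x$ is a root of the polynomial $t^7-ut^4+v^2$. If $i=2$ or $3$, then $y=u-x^3$, and $x$ is a root of $\ell_i(t)(u-t^3)^2-v$. These polynomials are monic of degree $7$ in $t$. So $B$ is integral over $\KK[u,v]$. Thus $\theta_i$ is finite, and $u,v$ are algebraically independent.

The first polynomial has degree one in $u$, with coprime coefficients $-t^4$ and $t^7+v^2$. The second has degree one in $v$, with leading coefficient $-1$. So both are irreducible in $\KK[u,v,t]$. By Gauss's lemma, $x$ has degree $7$ over $\KK(u,v)$.
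\end{proof}

\begin{cor}
\label{cor:approx}
In the notation of Proposition~\ref{pr:uniform}, put $W_i=U+\theta_i(W)$ for $i=1,2,3$. Then $W_i^n\subset Z_i^{Dn}$ and
$$
\dim \bigl(Z_i^{Dn}/W_i^n\bigr)\le\frac{35}{2N}D^2n^2+O(n),
$$
where the implied constant may depend on $U$ and $N$.
\end{cor}

\begin{proof}
We have $U\subset P_1^D\subset Z_i^D$ and $\theta_i(W)\subset\theta_i(P_1)^D\subset Z_i^D$. This gives the inclusion. Since $U$ generates $B$, there is $c$ such that $Q_6\,\theta_i(P_{2D})\subset U^c$. For $n\ge c$ we then have
$$
W_i^n\supset U^c\,\theta_i(W)^{n-c}\supset Q_6\,\theta_i(P_{2D}W^{n-c}).
$$
By Lemma~\ref{lem:theta} and Proposition~\ref{pr:uniform}, the last space has dimension
$$
7\dim P_{2D}W^{n-c}\ge\frac72\Bigl(1-\frac5N\Bigr)D^2(n-c)^2 .
$$
It remains to recall that $\dim Z_i^{Dn}=\frac72D^2n^2+O(n)$ by Lemma~\ref{lem:Z}.
\end{proof}

\section{An algebra attached to a family of endomorphisms}
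\label{sec:algebra}

Let $\Lambda$ be a partially ordered set with $\nu$ elements, where $1\le\nu<\infty$, and let $\rho=(\rho_\alpha)_{\alpha\in\Lambda}$ be a family of finite endomorphisms of $B$. Index the rows and columns of $M_\nu(B)$ by $\Lambda$, and denote the matrix units by $e_{\alpha\beta}$. Put
$$
\rho(b)=\sum_{\alpha}\rho_\alpha(b)e_{\alpha\alpha}\quad(b\in B),\qquad
J=\bigoplus_{\alpha<\beta}Be_{\alpha\beta},\qquad
R=R(\Lambda,\rho)=\rho(B)\oplus J .
$$
Then $R$ is a subalgebra of $M_\nu(B)$, and $J$ is an ideal of $R$ with $J^\nu=0$. Let $\pi\colon R\to B$ be the homomorphism with kernel $J$ such that $\pi(\rho(b))=b$.

\begin{lemma}
\label{lem:noeth}
The algebra $R$ is affine, left and right Noetherian, and PI.
\end{lemma}

\begin{proof}
The subalgebra $\rho(B)\cong B$ acts on $Be_{\alpha\beta}$ through $\rho_\alpha$ on the left and through $\rho_\beta$ on the right. So $R$ is a finitely generated $\rho(B)$-module on each side. Hence it is affine and Noetherian on both sides. It satisfies the identities of $M_\nu(B)$.
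\end{proof}

Fix a finite-dimensional subspace $E\subset B$ which contains $1$ and generates $B$ as a module over each $\rho_\alpha(B)$. Every generating subspace $U$ of $B$ gives a generating subspace
$$
V_U=\rho(U)+\sum_{\alpha<\beta}Ee_{\alpha\beta}
$$
of $R$. Up to a rescaling and a bounded shift, these subspaces account for all filtrations of finite type.

\begin{prop}[Reduction to the subspaces $V_U$]
\label{pr:reduce}
For every filtration $F$ of finite type on $R$, there are a generating subspace $U$ of $B$ and integers $w\ge 1$, $c\ge0$ such that
$$
F_{wn}\subset V_U^{n+c}\quad\text{and}\quad V_U^n\subset F_{w(n+c)}\qquad\text{for all }n\ge0 .
$$
\end{prop}

\begin{proof}
Let $F$ be defined by generators $s_1,\dots,s_l$ with weights $w_1,\dots,w_l$, and put $\overline F_n=\pi(F_n)$. The graded algebra $\bigoplus_n\overline F_nt^n\subset B[t]$ is generated by $t$ and the elements $\pi(s_i)t^{w_i}$. Its component of degree zero is a finite-dimensional subalgebra of $B$, so it equals $\KK$. A commutative connected graded affine algebra has a Veronese subalgebra which is generated by its first component~\cite[Ch.~III, \S1, no.~3]{bour}. So there is $w\ge1$ such that
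$$
\overline F_{wn}=U^n\quad\text{for all }n\ge0,\qquad\text{where } U=\overline F_w .
$$
This $U$ is a generating subspace of $B$.

Write $s_i=\rho(\pi(s_i))+z_i$ with $z_i\in J$, and choose $c_1$ such that all $z_i$ lie in $V_U^{c_1}$. Expand a product of the $s_i$ of weight at most $wn$. Since $J^\nu=0$, we get a sum of terms
$$
\rho(b_0)z_{i_1}\rho(b_1)\cdots z_{i_m}\rho(b_m)
$$
with $m<\nu$, $b_j\in\overline F_{k_j}$ and $k_0+\dots+k_m\le wn$. Here $\rho(b_j)\in V_U^{\lceil k_j/w\rceil}$. Hence $F_{wn}\subset V_U^{n+\nu+\nu c_1}$.

Conversely, $\pi(V_U)=U=\pi(F_w)$. So $V_U\subset F_w+J_0$ for some finite-dimensional subspace $J_0\subset J$. Choose $c_2$ with $J_0\subset F_{wc_2}$. A nonzero term in the expansion of $(F_w+J_0)^n$ has fewer than $\nu$ factors $J_0$. Hence $V_U^n\subset F_{w(n+\nu c_2)}$.
\end{proof}

For a chain $\gamma=(\gamma_0<\dots<\gamma_m)$ in $\Lambda$, put
$$
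|\gamma|=m,\qquad U_\gamma=\rho_{\gamma_0}(U)+\dots+\rho_{\gamma_m}(U).
$$

\begin{prop}[Powers of $V_U$]
\label{pr:powers}
For $n\ge\nu$ we have
$$
V_U^n=\rho(U^n)\oplus\bigoplus_{\alpha<\beta}X_{\alpha\beta}(n)e_{\alpha\beta},
\qquad
X_{\alpha\beta}(n)=\sum_\gamma E^{|\gamma|}U_\gamma^{\,n-|\gamma|},
$$
where $\gamma$ runs over the chains with least element $\alpha$ and greatest element $\beta$. The sequence $\dim U^n/n^2$ has a finite limit. If the interval $[\alpha,\beta]$ of $\Lambda$ is totally ordered, then $\dim X_{\alpha\beta}(n)/n^2$ has a finite limit too.
\end{prop}

\begin{proof}
Expand the $n$-th power of the sum of subspaces which defines $V_U$. Apart from $\rho(U)^n=\rho(U^n)$, the nonzero terms are
\begin{multline*}
\rho(U)^{n_0}\,Ee_{\gamma_0\gamma_1}\,\rho(U)^{n_1}\cdots Ee_{\gamma_{m-1}\gamma_m}\,\rho(U)^{n_m}\\
=E^m\rho_{\gamma_0}(U)^{n_0}\cdots\rho_{\gamma_m}(U)^{n_m}\,e_{\gamma_0\gamma_m},
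\end{multline*}
where $\gamma$ is a chain with $m\ge1$ and $n_0+\dots+n_m=n-m$. Since $B$ is commutative, the sum of these terms for a fixed $\gamma$ is $E^mU_\gamma^{n-m}e_{\gamma_0\gamma_m}$. This proves the formula.

Let $E'$ and $U'$ be finite-dimensional subspaces of $B$. Then $\bigoplus_nE'(U')^n$ is a finitely generated graded module over the commutative algebra $\bigoplus_n(U')^n$, which is generated in degree one. By Hilbert's theorem, $\dim E'(U')^n$ is a polynomial in $n$ for large $n$. This polynomial has degree at most two, since the elements of $E'(U')^n$ have degree $O(n)$. So $\dim E'(U')^n/n^2$ has a finite limit. In particular, this holds for $\dim U^n/n^2$.

Finally, suppose that the whole interval $[\alpha,\beta]$ is a chain $\gamma$. Every chain from $\alpha$ to $\beta$ is contained in $\gamma$, and both $E$ and $U_\gamma$ contain $1$. Hence
$$
E^{|\gamma|}U_\gamma^{\,n-\nu}\subset X_{\alpha\beta}(n)\subset E^{|\gamma|}U_\gamma^{\,n},
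$$
and the last assertion follows.
\end{proof}

\section{The counter-examples}
\label{sec:examples}

We use the following classical result~\cite{carlson}.

\begin{theorem}[P\'olya--Carlson]
\label{th:PC}
A power series with integer coefficients and radius of convergence $1$ either has the unit circle as a natural boundary or equals $f(z)/(1-z^m)^s$ for some polynomial $f$ and positive integers $m,s$.
\end{theorem}

In the first case the series is transcendental. In the second case its $n$-th coefficient is, for large $n$, a polynomial in $n$ on each residue class modulo $m$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $N=5250$, so that $3\cdot\frac{35}{2N}=\frac1{100}$. Let $T$ and $\theta_1,\theta_2,\theta_3$ be as in Section~\ref{sec:endo}. Consider the set
$$
\Lambda=\{0,\infty\}\cup C_1\cup C_2\cup C_3,\qquad C_i=\{i\}\times T .
$$
Order each $C_i$ totally in any way, and let elements of different sets $C_i$ be incomparable. Let $0$ be the least element of $\Lambda$ and $\infty$ the greatest one. Put
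$$
\rho_0=\rho_\infty=\mathrm{id},\qquad \rho_{(i,\tau)}=\theta_i\circ\tau .
$$
All these endomorphisms are finite. By Lemma~\ref{lem:noeth}, $R=R(\Lambda,\rho)$ is an affine Noetherian PI algebra.

Let $F$ be a filtration of finite type on $R$, and take $U$ and $w$ from Proposition~\ref{pr:reduce}. By that proposition and~\eqref{eq:mono}, the lower and upper limits of $\dim F_n/n^2$ are those of $\dim V_U^n/n^2$ divided by $w^2$. Every interval of $\Lambda$ other than $[0,\infty]$ is totally ordered. So Proposition~\ref{pr:powers} gives
\begin{equation}
\label{eq:corner}
\dim V_U^n=\dim X_{0\infty}(n)+Ln^2+o(n^2)
\end{equation}
for some real number $L\ge0$.

It remains to estimate $\dim X_{0\infty}(n)$. Let $D$, $W$ and $W_i$ be defined by $U$ as in Section~\ref{sec:endo}. The maximal chains of $\Lambda$ are the three chains $\gamma=\{0\}\cup C_i\cup\{\infty\}$, and for them $U_\gamma=U+\theta_i(W)=W_i$. Choose $c'$ with $E^\nu\subset P_{c'}$. Since $P_{c'}\subset Z_i^{c'}$ and $W_i^n\subset Z_i^{Dn}$, Proposition~\ref{pr:powers} gives
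$$
\sum_{i=1}^3W_i^{\,n-\nu}\ \subset\ X_{0\infty}(n)\ \subset\ \sum_{i=1}^3E^\nu W_i^{\,n}\ \subset\ \sum_{i=1}^3Z_i^{\,Dn+c'} .
$$
The codimension of $\sum_iW_i^{n-\nu}$ in $\sum_iZ_i^{D(n-\nu)}$ is at most the sum of the three codimensions estimated in Corollary~\ref{cor:approx}. By the choice of $N$, we obtain
$$
g(Dn-D\nu)-\frac{D^2n^2}{100}-O(n)\ \le\ \dim X_{0\infty}(n)\ \le\ g(Dn+c').
$$
The function $g$ is nondecreasing. So Proposition~\ref{pr:osc} and~\eqref{eq:mono} yield
$$
\liminf_{n\to\infty}\frac{\dim X_{0\infty}(n)}{D^2n^2}\le\frac{388}{100}
<\frac{389}{100}\le\limsup_{n\to\infty}\frac{\dim X_{0\infty}(n)}{D^2n^2}\le\frac{390}{100}.
$$
The lower limit is positive, because $g(n)\ge\dim Z_1^n=\frac72n^2+O(n)$. In view of~\eqref{eq:corner}, this proves~\eqref{eq:main}.

By~\eqref{eq:main}, the series $\sum_n(\dim F_n)z^n$ has radius of convergence $1$. Suppose that the unit circle is not its natural boundary. By Theorem~\ref{th:PC}, there is then $m\ge1$ such that $\dim F_{mn}$ is a polynomial in $n$ for large $n$. Its degree is two, so $\dim F_{mn}/(mn)^2$ converges. By~\eqref{eq:mono}, $\dim F_n/n^2$ converges too, contrary to~\eqref{eq:main}. Hence the unit circle is a natural boundary of this series, and so of $H_F(z)$.
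\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
Let $F$ be the filtration defined by the given generators and weights. Since the order compares weights first, the normal words of weight at most $n$ form a basis of $F_n$. So $H_F(z)$ counts the normal words by weight. The weight generating function of a regular language is rational (see~\cite{ufn}), whereas $H_F(z)$ is not.
\end{proof}

We turn to matrix algebras. The device below is to let a word $ac^nb$ vanish exactly at the zeros of a linear recurrence. Piontkovski~\cite{pio} uses it for finitely presented algebras of linear growth. A version with Diophantine equations underlies the known representable algebras with transcendental Hilbert series~\cite{bbl,ak}. We adapt it to subspaces which generate a full matrix algebra. For a multi-index $i\in\Z_{\ge0}^r$, we write $|i|=i_1+\dots+i_r$ and use the usual notation for powers.

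\begin{prop}[A generating subspace from a recurrence]
\label{pr:matrix}
Let $c_1,\dots,c_r$ be commuting invertible $s\times s$ matrices over $\KK$. Let $a$ be a nonzero row and $b$ a nonzero column of size $s$. Denote by $\zeta(n)$ the number of multi-indices $i$ with $|i|=n$ and $ac^ib=0$. Then the algebra $A=M_{s+2}(\KK[x_1,\dots,x_r])$ has a generating subspace $V$ such that $\dim V^n+\zeta(n-2)$ is a polynomial in $n$ for large $n$.
\end{prop}

\begin{proof}
Grade $A$ by degree in the variables, so that $A_0=M_{s+2}(\KK)$. Using the decomposition $\KK^{s+2}=\KK\oplus\KK^s\oplus\KK$, regard $a$, $c_j$ and $b$ as elements of $A_0$ supported in the blocks $(1,2)$, $(2,2)$ and $(2,3)$, respectively. Let $S$ be the span of $x_1a$, $x_1b$ and $x_1c_1,\dots,x_rc_r$, and put $V=A_0+S$. The space $V^n$ is graded by multidegree and lies in degrees at most $n$. We compute its components for $n\ge3$.

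If $|i|\le n-2$, then $V^n$ contains $x^iA_0c^iA_0=x^iA_0$. So $V^n$ contains all of $A$ in degrees at most $n-2$. In particular, $V$ generates $A$. These degrees contribute a polynomial in $n$ to $\dim V^n$.

The component of degree $n-1$ is $\sum_{m+m'=n-1}S^mA_0S^{m'}$. Write the part of $S^{|i|}$ of multidegree $i$ as $x^iS(i)$, where $S(i)\subset A_0$. Let $C(i)$ be the span of the columns of the matrices in $S(i)$, and let $C'(i)$ be the span of their rows. Then $S(i)A_0S(i')=C(i)\,C'(i')$. The space $C(0)$ is $\KK^{s+2}$. For $i\ne0$, the space $C(i)$ is $\KK\oplus\KK^s\oplus0$ if $i_1>0$, and it is $0\oplus\KK^s\oplus0$ otherwise. The spaces $C'(i)$ are described in the same way, with the first and third summands exchanged. So $C(i)$ and $C'(i)$ depend only on which entries of $i$ vanish. Hence, for $|i|=n-1$, the dimension of the part of $V^n$ of multidegree $i$ depends only on the numbers $\min\{i_j,2\}$, $j=1,\dots,r$. For fixed values of these numbers, the number of such $i$ is a polynomial in $n$ for large $n$. So the same holds for the dimension of the component of degree $n-1$.

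The component of degree $n$ is $S^n$. It is spanned by the elements
$$
x^ic^i\ \ (|i|=n),\qquad x_1x^iac^i,\ \ x_1x^ic^ib\ \ (|i|=n-1),\qquad x_1^2x^iac^ib\ \ (|i|=n-2).
$$
Any two of them differ in block or in multidegree, so the nonzero ones are linearly independent. Only elements of the last kind can vanish, and exactly $\zeta(n-2)$ of them do. Thus $\dim S^n+\zeta(n-2)$ is a polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
(a) Take $r=2$ and $s=4$. Identify $\KK^4$ with the span of the polynomials $1,u,v,v^2$ in two variables $u,v$. Let $c_1$ and $c_2$ be the shifts $u\mapsto u+1$ and $v\mapsto v+1$. Let $b=u-v^2$, and let $a$ be the evaluation at the origin. Then $ac_1^ic_2^jb=i-j^2$. So $\zeta(n)=1$ if $n=j^2+j$ for some $j\ge0$, and $\zeta(n)=0$ otherwise.

(b) Take $r=1$ and $s=3$. Choose $\xi\in\KK$ transcendental over $\F_p$, and put $c_1=\diag(\xi+1,\xi,1)$, $a=(1,-1,-1)$ and $b=(1,1,1)^T$. Then $ac_1^nb=(\xi+1)^n-\xi^n-1$ is Lech's sequence~\cite{lech}, which vanishes exactly for $n=1,p,p^2,\dots$.

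In both cases $\zeta$ takes only the values $0$ and $1$ and is not eventually periodic. By Theorem~\ref{th:PC}, the series $\sum_n\zeta(n)z^n$ is transcendental. So is $H_V(z)$ for the subspace $V$ of Proposition~\ref{pr:matrix}.
\end{proof}

\end{document}
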